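\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[String Amplitudes on the Mass Shell]{Convergence of Koba-Nielsen String Amplitudes on the Mass Shell, and Sphere Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any local field, the Koba-Nielsen zeta function converges on a non-empty open set of exponents. We study when this set contains exponents coming from on-shell momenta in a space-time of dimension $l+1$. For large $l$ it does so for every particle number $N\leq l^{-3}(l/2\pi e)^{l/2}$. It does not, even for complex momenta, once $N>e^{o(l)}2^{l}\Delta_{l}(l/2\pi e)^{l/2}$, where $\Delta_{l}$ is the sphere packing density. Hence the least dimension in which the $N$-point amplitude is a convergent integral is $(2+o(1))\log N/\log\log N$. We also show that the regularized $p$-adic amplitude is defined and not identically zero on the real mass shell, for all $N$ and $l$.
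\end{abstract}
\maketitle

\section{Introduction}

This article is about the convergence of tree-level string amplitudes over local fields when the momenta satisfy the kinematic constraints. The $p$-adic $N$-point amplitudes were computed in the 80s by Brekke, Freund, Olson and Witten \cite{BFOW}, among others. Their rigorous treatment came much later, through the theory of local zeta functions.

Let $\K$ be a local field, let $N\geq4$, and put $D=N(N-3)/2$. The Koba-Nielsen zeta function is
\begin{equation}
Z^{(N)}(\bs)=\int\limits_{\K^{N-3}}\prod_{i=2}^{N-2}|x_i|_{\K}^{s_{1i}}|1-x_i|_{\K}^{s_{(N-1)i}}\prod_{2\leq i<j\leq N-2}|x_i-x_j|_{\K}^{s_{ij}}\prod_{i=2}^{N-2}dx_i, \label{zeta}
\end{equation}
where $\bs=(s_{ij})\in\C^{D}$. Convergence will always mean absolute convergence. The main theorem of Bocardo-Gaspar, Garc\'{\i}a-Compe\'{a}n and Z\'{u}\~{n}iga-Galindo \cite{BGZ} says that, for $\K=\mathbb{Q}_p$, this integral converges on a non-empty open set, continues to a rational function of the $p^{-s_{ij}}$, and diverges if all $\operatorname{Re}s_{ij}\geq0$. Bocardo-Gaspar, Veys and Z\'{u}\~{n}iga-Galindo \cite{BVZ} treated all local fields of characteristic zero and described the domain of convergence. Related convergence criteria and formulas are in \cite{BD}, \cite{VZ}, \cite{We}.

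In these results the $s_{ij}$ are independent, while in an amplitude they are not. Let $l\geq1$, let $\F$ be $\R$ or $\C$, and give $\F^{l+1}$ the bilinear Minkowski product, with signs $-+\cdots+$. The \emph{mass shell} is
\[
\mathcal{M}_{\F}(N,l)=\Big\{\bk=(\bk_1,\ldots,\bk_N)\in(\F^{l+1})^N;\ \sum_i\bk_i=0,\ \bk_i\bk_i=2\text{ for all }i\Big\},
\]
and the amplitude $A^{(N)}(\bk)$ is the integral (\ref{zeta}) with $s_{ij}=\bk_i\bk_j$. The description of its divergences is left open in \cite{BGZ}. In \cite{BVZ}, real on-shell momenta at which it converges are found for $N\leq l+1$. The introduction of that article suggests that such momenta are unlikely to exist for large $N$. It also asks whether, for $N>l+1$, the mass shell has any point outside the polar locus of $Z^{(N)}$, and expects complex such points when $l\geq2$.

Theorem \ref{main}, our main result, answers both questions. Put $n=l$ for real momenta and $n=l+1$ for complex momenta. For large $n$, the integral $A^{(N)}(\bk)$ converges on a non-empty open part of the mass shell for every
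\begin{equation}
4\leq N\leq n^{-3}\Big(\frac{n}{2\pi e}\Big)^{n/2}. \label{lower}
\end{equation}
Conversely, convergence at a single point of the mass shell forces
\begin{equation}
N\leq e^{o(n)}\,2^{n}\Delta_n\Big(\frac{n}{2\pi e}\Big)^{n/2}, \label{upper}
\end{equation}
where $\Delta_n$ is the maximal density of a sphere packing in $\R^n$. So convergence does fail for large $N$, but only after a number of particles that is superexponential in $l$. The least dimension that allows convergence is $(2+o(1))\log N/\log\log N$.

We do not determine the exact exponential factor in the threshold. Up to $e^{o(n)}$, the gap between (\ref{lower}) and (\ref{upper}) is the ratio of $\Delta_n$ to Minkowski's lower bound $2^{-n}$. For $n\leq4$ we obtain the exact answer; in four-dimensional Minkowski space only the four-point amplitude converges at real momenta. As for the second question, there are even \emph{real} on-shell momenta outside the polar locus whenever $(N,l)\neq(4,1)$.

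Convergence translates into a condition on the subsums of a family of unit vectors with sum zero, in an indefinite quadratic space. This resembles the problem of Davenport constants of sets of integer vectors. There the growth rate $n^{n/2}$ goes back to Alon and V\~{u} \cite{AV}, and upper bounds come from the Steinitz lemma and from decompositions into circuits, see \cite{PT}, \cite{KOW}. We use both devices. After our reduction to a definite form, the recent Euclidean Steinitz theorem \cite{OA} would give $N\leq(Cn)^{n/2}$ for some constant $C$. To reach (\ref{upper}) we instead construct a chain of subsets whose sums fill a small volume, using a balancing theorem of Kulkarni, Reis and Rothvoss \cite{KRR}. For (\ref{lower}) we average, in the manner of Minkowski and Hlawka, over projections of $\Z^{n+1}$ along an integer vector; such projections are studied in \cite{SVC}.

Section \ref{tools} collects the geometric tools. Section \ref{body} contains the proofs and ends with Theorem \ref{main}.

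\section{Basic Facts on Vector Sums and Packings}\label{tools}

We write $\#I$ for the cardinality of $I$, and $u_I=\sum_{i\in I}u_i$ for a family of vectors $(u_i)$, in which repetitions are allowed. In $\R^n$, $|\cdot|$ is the Euclidean norm, $\B_r$ is the closed ball of radius $r$ about $0$, and $\omega_n=\vol\B_1$. Recall that $\omega_n^{-1}\sim\sqrt{\pi n}\,(n/2\pi e)^{n/2}$ and $\omega_{n-1}\leq\sqrt n\,\omega_n$. The letter $C$ denotes absolute constants.

\subsection{Rearrangements, signs and tilings}

We use three known results.

\smallskip\noindent\textbf{(S)} \cite{GS} A finite family with mean $v$ and diameter at most $d$, in an $n$-dimensional normed space, can be ordered so that $\|u_1+\cdots+u_m-mv\|\leq nd$ for all $m$. If $v=0$ and all $\|u_i\|\leq1$, the bound can be taken to be $n$.

\smallskip\noindent\textbf{(B)} \cite[Theorem 1]{KRR} For a finite sequence $g_1,g_2,\ldots$ in $\B_1$ there are random signs $\epsilon_i$ such that $\E\langle\epsilon_1g_1+\cdots+\epsilon_mg_m,\theta\rangle^2\leq100$ for all $m$ and all unit vectors $\theta$. (The partial sums are even $10$-subgaussian.)

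\smallskip\noindent\textbf{(T)} \cite{Sh} If the $g_i$ span a real vector space, the zonotope $\sum_i[0,g_i]$ is tiled by parallelepipeds $g_I+\sum_{i\in\beta}[0,g_i]$, where $(g_i)_{i\in\beta}$ is a basis and $I\cap\beta=\varnothing$.

\begin{lemma}\label{copies}
Let $\kappa\geq n(n+1)$ be a power of $2$. Let $A_0,\ldots,A_h$, with $h\leq n$, be disjoint non-empty finite sets. Assume that each family $(u_i)_{i\in A_j}$ has mean $v_j$ and diameter at most $2$ in an $n$-dimensional Euclidean space. Let $c_j(t)$, $t=1,2,\ldots,t_0$, be non-decreasing sequences of integers in $[0,\#A_j/\kappa]$. Then there are random sets $I_1\subseteq I_2\subseteq\cdots\subseteq\bigcup_jA_j$ with $\#(I_t\cap A_j)=c_j(t)$ and
\[
\E\Big\langle u_{I_t}-\sum_jc_j(t)v_j,\theta\Big\rangle^2\leq22^2\quad\text{for all $t$ and all unit vectors }\theta.
\]
\end{lemma}

\begin{proof}
Order each $A_j$ by (S) and cut off consecutive blocks of $\kappa$ elements. List the blocks in one sequence so that, for each $t$, some initial segment consists of the first $c_j(t)$ blocks of every $A_j$. The sum of the means of the blocks in this segment is within $2n(n+1)/\kappa\leq2$ of $\sum_jc_j(t)v_j$.

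Now halve the blocks repeatedly. When they have size $2b$, pair the elements of each block. Apply (B) to the half-differences of the pairs, in the order of the list, and keep from each pair the element indicated by its sign. The sum of the means over an initial segment changes by $1/b$ times a signed partial sum. In the direction $\theta$ this change has $L^2$-norm at most $10/b$. The total over $b=\kappa/2,\ldots,2,1$ is at most $20$. At the end each block has one element, and the initial segments give the sets $I_t$.
\end{proof}

\subsection{Two volume estimates}

A set is \emph{$1$-separated} if its points are at mutual distances at least $1$. A periodic $1$-separated subset of $\R^n$ has at most $\rho_n:=2^n\Delta_n/\omega_n$ points per unit volume.

\begin{lemma}\label{packing}
A finite $1$-separated set $X\subset\R^n$ satisfies $\#X\leq4\rho_n\vol(X+\B_1)$.
\end{lemma}

\begin{proof}
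Let $v=\vol(X+\B_1)$. In a large torus $\R^n/L\Z^n$ take $1+\lfloor L^n/2v\rfloor$ independent uniform translates of $X$. Delete every point that is within distance $1$ of another translate. A given point is deleted with probability at most $1/2$. So some outcome leaves a $1$-separated set of at least $L^n\#X/4v$ points.
\end{proof}

\begin{lemma}\label{smallball}
Let $n$ be large, $R=\sqrt n/\log n$, and $g_1,\ldots,g_n\in\B_1$. If $y$ is uniform in $[-\frac12,\frac12]^n$, then $|\sum_jy_jg_j|\leq R$ with probability at least $\vol(\B_R)/n$.
\end{lemma}

\begin{proof}
Take $y$ uniform in $\B_R$ instead. Then $\E|\sum_jy_jg_j|^2\leq nR^2/(n+2)$, so $|\sum_jy_jg_j|\leq R$ with probability at least $2/(n+2)$. Each of the $2n$ caps $\pm y_j>1/2$ lies in a ball of radius $(R^2-1/4)^{1/2}$, and so has probability at most $e^{-(\log n)^2/8}$. Thus at least a fraction $1/n$ of $\B_R$ lies in the cube and satisfies the inequality.
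\end{proof}

\section{String Zeta Functions on the Mass Shell}\label{body}

Each $\bs\in\C^D$ extends uniquely to a symmetric array $(s_{ij})_{i\neq j}$, $1\leq i,j\leq N$, with $\sum_{j\neq i}s_{ij}=-2$ for all $i$. Indeed, these equations express the $s_{iN}$ in terms of the other entries, and leave the relation $\sum_{i<j<N}s_{ij}=2-N$, which determines $s_{1(N-1)}$. We identify $\C^D$ with the affine space of such arrays. For $I\subset\{1,\ldots,N\}$ with $2\leq\#I\leq N-2$, put
\[
a_I=\#I-1+\sum_{i<j,\ i,j\in I}s_{ij}=-1-\frac12\sum_{i\in I,\ j\notin I}s_{ij}.
\]

The next proposition is essentially known, see \cite{BFOW}, \cite{BVZ}, \cite{We}; formula (\ref{trees}) is an instance of Denef's formula \cite{De}. We include a proof that is valid in every characteristic.

\begin{proposition}\label{domain}
The integral (\ref{zeta}) converges if and only if $\operatorname{Re}a_I>0$ for all $I$. This set of exponents is non-empty. If $\K$ is non-Archimedean, with residue field $\F_q$ and ring of integers of measure $1$, then on this set
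\begin{equation}
Z^{(N)}(\bs)=q^{3-N}\sum_{\tau}\ \prod_{v}\prod_{j=2}^{\deg v-2}(q-j)\ \prod_{I}\frac{q-1}{q^{a_I}-1}. \label{trees}
\end{equation}
Here $\tau$ runs over the trees with leaves $1,\ldots,N$ whose internal vertices $v$ have degree at least $3$. The last product has one factor for each internal edge, $I$ being the set of leaves on one side of it.
\end{proposition}

\begin{proof}
The moduli space $\overline{M}_{0,N}$ is smooth and proper over $\Z$. Its boundary is a relative normal crossings divisor, with components $\partial_I=\partial_{I^c}$ and strata $\prod_vM_{0,\deg v}$ indexed by the trees $\tau$ \cite{Kn}. The functions $x_i$, $1-x_i$, $x_i-x_j$ and the form $\bigwedge dx_i$ have no zeros or poles on $M_{0,N}$.

The density in (\ref{zeta}) comes from the $\mathrm{PGL}_2$-invariant density $\prod_{i<j}|x_i-x_j|_{\K}^{s_{ij}}\prod_idx_i$ by fixing three points, and it does not depend on which three are fixed. Fix one point of $I$ at $0$ and two points outside $I$, and scale the points of $I$ by $t$. This shows that the exponent of the density along $\partial_I$ is $a_I-1$. The criterion follows, because $\overline{M}_{0,N}(\K)$ is compact and each $\partial_I$ has $\K$-points on no other component. It is satisfied by $s_{ij}=-2/(N-1)$.

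In the non-Archimedean case let $\mathfrak p$ be the maximal ideal. The points reducing to a given point of $\overline{M}_{0,N}(\F_q)$ form a polydisc $\mathfrak p^{N-3}$, in coordinates that include local equations $t_I$ of the boundary. On it the density is $\prod_I|t_I|_{\K}^{a_I-1}$ times Haar measure. Since $\int_{\mathfrak p}|t|_{\K}^{a-1}dt=q^{-1}(q-1)/(q^a-1)$ and $\#M_{0,d}(\F_q)=\prod_{j=2}^{d-2}(q-j)$, we obtain (\ref{trees}).
\end{proof}

\begin{definition}
A family $u_1,\ldots,u_N$ in a real vector space with a quadratic form $Q$ is \emph{admissible} if $\sum_iu_i=0$, $Q(u_i)=1$ for all $i$, and $Q(u_I)>1$ whenever $2\leq\#I\leq N-2$.
\end{definition}

For an admissible family, $Q(u_I)\geq1$ for every non-empty proper subset $I$.

\begin{remark}\label{dictionary}
On the mass shell, $s_{ij}=\bk_i\bk_j$ for all $i\neq j$, and $a_I=\frac12\bk_I\bk_I-1$. So $A^{(N)}(\bk)$ converges exactly when $(\bk_i)$ is admissible for $Q(x)=\frac12\operatorname{Re}(xx)$. This condition is open and independent of $\K$. The form $Q$ has positive index $n$ on a real space of dimension $r$, where $(n,r)=(l,l+1)$ if $\F=\R$ and $(n,r)=(l+1,2l+2)$ if $\F=\C$. The Minkowski product is real and positive definite on $\{0\}\times\R^l$ and on $\sqrt{-1}\,\R\times\R^l$. Hence any admissible family in Euclidean $\R^n$ gives a point of convergence in $\mathcal{M}_{\F}(N,l)$.
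\end{remark}

\subsection{Plan of the proof of the main result}

By Remark \ref{dictionary}, we must find how large an admissible family can be in positive index $n$. Proposition \ref{construction} constructs large Euclidean families. Lemma \ref{definite} replaces an arbitrary admissible family by a Euclidean one, in which the sums along any chain of subsets are $1$-separated. Proposition \ref{chain} finds a chain whose sums have about $N$ points per unit volume, and Lemma \ref{packing} then bounds $N$. Proposition \ref{dense}, on the analytic continuation, is independent of these steps.

\subsection{Construction of convergent momenta}

Let $\|x\|_{\Z}$ be the distance from $x$ to $\Z$.

\begin{lemma}\label{projection}
Let $n\geq35$ and $L\geq1$. Let $m_0,\ldots,m_n$ be integers in $[L,3L]$ such that $\sum_j\|tm_j\|_{\Z}^2>1$ for all $t\in[\frac1{12L},\frac12]$. Then Euclidean $\R^n$ contains an admissible family with $N=\sum_jm_j$.
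\end{lemma}

\begin{proof}
The map $(\lambda_j)\mapsto(1+\lambda_j^2m_j^2/\sum_i\lambda_im_i^2)$ sends $[1,2]^{n+1}$ to itself, since $36/(n+1)\leq1$. Let $\lambda$ be a fixed point, given by Brouwer's theorem, and set
\[
Q(c)=\min_{t\in\R}\sum_j\lambda_j(c_j-tm_j)^2 .
\]
This form is positive definite on $\R^{n+1}/\R m$. The fixed point equation says that each coordinate vector has $Q=1$. Take the $j$-th coordinate vector $m_j$ times; this family has sum zero.

A subsum is an integer vector $c$ with $0\leq c_j\leq m_j$, and its minimizing $t$ lies in $[0,1]$. Assume $2\leq\sum_jc_j\leq N-2$. Replacing $c$ by $m-c$ if necessary, we may assume $t\leq1/2$. If $t\geq1/12L$, then $Q(c)>1$ by hypothesis. Otherwise $0\leq tm_j\leq1/4$ for all $j$. As some $c_j$ is at least $2$ or two of them equal $1$, we get $Q(c)\geq\min\{(7/4)^2,2(3/4)^2\}>1$.
\end{proof}

\begin{proposition}\label{construction}
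If $n$ is large and $N$ satisfies (\ref{lower}), then Euclidean $\R^n$ contains an admissible family of $N$ vectors.
\end{proposition}

\begin{proof}
The vertices of a regular simplex form an admissible family in $\R^{N-1}$, since $|u_I|^2=\#I(N-\#I)/(N-1)$. This covers bounded $N$. If $N<n^2$ is large, we may replace $n$ by $\lfloor\sqrt N\rfloor$. So assume $N\geq n^2$.

Put $L=\lfloor N/(2n+2)\rfloor$ and $\ell=2L-3\geq L$. Write $N=\mu_0+\cdots+\mu_n$ with integers $\mu_j\in[2L,2L+2]$. Let $\xi_1,\ldots,\xi_n$ be independent and uniform on the $\ell$ integers of absolute value at most $L-2$. Set $\xi_0=-\xi_1-\cdots-\xi_n$ and $m_j=\mu_j+\xi_j$. The law of $\xi_0$ is symmetric and unimodal, with at most $n\ell$ values. So with probability at least $1/n$ we have $|\xi_0|\leq L-2$, and then all $m_j$ lie in $[L,3L]$.

Consider the grid of multiples of $1/(12Ln^2)$ in $[\frac1{12L},\frac12]$. It has at most $3Nn$ points. Moving $t$ to an adjacent grid point changes $(\|tm_j\|_{\Z})_{j=1}^n$ by at most $1/n$ in norm. Let $p(t)$ be the probability that $\sum_{j=1}^n\|tm_j\|_{\Z}^2\leq(1+1/n)^2$. By Lemma \ref{projection} it suffices to show that the sum of $p(t)$ over the grid is less than $1/n$.

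For $j\geq1$ we have
\[
\phi(t):=|\E e^{2\pi itm_j}|=\frac{|\sin\pi\ell t|}{\ell|\sin\pi t|}\leq\frac1{2\ell\|t\|_{\Z}}.
\]
Call $t$ exceptional if $\|ht\|_{\Z}<n^2/L$ for some $1\leq h\leq n$. Each $h$ accounts for at most $24n^4+h$ grid points, so at most $25n^5$ grid points are exceptional. On the whole grid, $\phi(t)\leq1-c$ for an absolute $c>0$. Indeed, $\phi(t)\leq1/2$ if $\ell t\geq1$, and $\phi(t)=(1+o(1))\sin(\pi\ell t)/(\pi\ell t)$ if $1/12\leq\ell t\leq1$. Since $1-\cos2\pi x\leq2\pi^2\|x\|_{\Z}^2$, it follows that $\E\|tm_j\|_{\Z}^2\geq c/2\pi^2$. By Hoeffding's inequality $p(t)$ is exponentially small in $n$. So the exceptional points contribute $o(1/n)$.

If $t$ is not exceptional, then $\phi(ht)\leq n^{-2}$ for $1\leq|h|\leq n$. Poisson summation gives
\[
\E e^{-n\|tm_j\|_{\Z}^2/2}\leq\sqrt{\frac{2\pi}n}\sum_{h\in\Z}e^{-2\pi^2h^2/n}\phi(ht)\leq\sqrt{\frac{2\pi}n}\Big(1+\frac3n\Big).
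\]
By independence and Markov's inequality, $p(t)\leq e^5(2\pi e/n)^{n/2}$. By (\ref{lower}), these points contribute at most $3e^5n^{-2}$.
\end{proof}

\subsection{Some estimates for indefinite forms}

In this subsection $u_1,\ldots,u_N$, $N\geq4$, is an admissible family in a space of dimension at most $r$ and positive index at most $n$.

\begin{lemma}\label{small}
If $n\leq4$, then $N\leq n+1$.
\end{lemma}

\begin{proof}
There is a linear map $\Lambda$ to $\R^n$ with $Q\leq0$ on its kernel. By Carath\'{e}odory's theorem, $\sum_ix_i\Lambda u_i=0$ for some $x_i\geq0$ with $\max_i x_i=1$, at most $n+1$ of which are non-zero. Form a random set $I$ by including each $i$ independently with probability $x_i$. Then
\[
\E Q(u_I)=Q\Big(\sum_ix_iu_i\Big)+\sum_ix_i(1-x_i)\leq\frac n4\leq1 .
\]
If $N>n+1$, then $I$ is always non-empty and proper, so $Q(u_I)=1$ always. Equality above forces four of the $x_i$ to equal $1/2$. But then $\#I=2$ with positive probability, which contradicts admissibility.
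\end{proof}

\begin{lemma}\label{definite}
There are $\tilde u_i\in\R^n$ and $u_i'\in\B_1$ such that $|\tilde u_I|\geq1$ for all non-empty proper $I$, $\sum_iu_i'=0$, and $\sum_i|\tilde u_i-u_i'|\leq3r^{3/2}$.
\end{lemma}

\begin{proof}
We may assume that the $u_i$ span the space and that its dimension is $r$. We first show that $Q\geq-r$ on $\sum_i[-u_i,u_i]$. A point $y$ of this set can be written as $\sum_ix_iu_i$, with $|x_i|\leq1$ and $|x_i|<1$ for at most $r$ indices: take a vertex of the polytope of its representations. Choose independent signs $\epsilon_i$ with means $x_i$. Every $\sum_i\epsilon_iu_i$ has the form $2u_I$, so
\[
0\leq\E Q\Big(\sum_i\epsilon_iu_i\Big)=Q(y)+\sum_i(1-x_i^2)\leq Q(y)+r .
\]

Next we use the position of Lewis \cite{Le}. Among the inner products of a fixed determinant, take one that minimizes $\sum_i\|u_i\|$. After rescaling, the Lagrange condition reads $y=\sum_i\langle y,u_i\rangle u_i/\|u_i\|$ for all $y$. Taking traces gives $\sum_i\|u_i\|=r$. The same identity shows that the unit ball lies in $\sum_i[-u_i,u_i]$, so the eigenvalues of $Q$ are at least $-r$. The positive part of $Q$ therefore gives a linear map $\Lambda$ to $\R^n$ with
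\[
Q(y)\leq|\Lambda y|^2\leq Q(y)+r\|y\|^2 .
\]
Put $\tilde u_i=\Lambda u_i$. Then $|\tilde u_I|\geq1$ for non-empty proper $I$, and $\sum_i(|\tilde u_i|-1)\leq r^{3/2}$. Since $\sum_i\tilde u_i=0$, the mean $\mu$ of the vectors $\tilde u_i/|\tilde u_i|$ satisfies $N|\mu|\leq r^{3/2}$. The vectors $u_i'=(\tilde u_i/|\tilde u_i|-\mu)/(1+|\mu|)$ have the required properties.
\end{proof}

\subsection{Chains whose sums fill a small volume}

A \emph{chain} is a non-empty collection of non-empty sets, totally ordered by inclusion.

\begin{proposition}\label{chain}
Let $u_1,\ldots,u_N\in\B_1\subset\R^n$ have sum zero. There is a chain $\mathcal{C}$ of subsets of $\{1,\ldots,N\}$ such that, with $X=\{u_I;\ I\in\mathcal{C}\}$,
\[
\#\mathcal{C}\geq e^{-o(n)}N\vol(X+\B_2).
\]
The term $o(n)$ depends only on $n$.
\end{proposition}

The chain is built in stages. Each stage uses at most $n+1$ clusters of nearly equal vectors, so its sums stay close to a parallelepiped with edges of length at most $1$. A few reserved vectors steer each stage towards one common random point.

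\begin{proof}
Let $n$ be large. If $N\leq n^{n/3}$, then $N\vol(\B_2)\leq1$ and a single set suffices. So assume $N>n^{n/3}$. Put
\[
R=\frac{\sqrt n}{\log n},\qquad\delta=\frac1{(\log n)^2},\qquad T=\lceil(5/\delta)^n\rceil=e^{O(n\log\log n)},
\]
and let $\kappa$ be the power of $2$ in $[n^3,2n^3)$. The ball $\B_1$ can be partitioned into at most $T$ cells of diameter at most $\delta$. Both $T$ and $N/T$ exceed every fixed power of $n$.

\smallskip\noindent\textbf{Step 1: reserved bases and a second norm.}
Call the $n$ coordinate vectors multiplied by $e^{-n}$ \emph{auxiliary}. Among the auxiliary vectors and the $u_i$ not yet removed, choose a basis with the largest absolute determinant. Remove the $u_i$ occurring in it, keep the auxiliary vectors, and repeat. The absolute determinants are non-increasing and lie in $[e^{-n^2},1]$.

Group the choices into rounds of $n^7T$ bases. In one of the first $n^2$ rounds, the first determinant is at most $e$ times the last. Stop at the end of this round, and call its bases \emph{reserved}. Let $\mathcal{L}$ be the set of indices that have not been removed. At most $n^{10}T$ indices were removed, so
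\[
\#\mathcal{L}\geq N/2,\qquad|u_{\mathcal{L}}|\leq n^{10}T.
\]

Let $\Phi$ be the matrix of the first reserved basis, and let $\|x\|$ be the maximum norm of $\Phi^{-1}x$. Then $|x|\leq n\|x\|$. By maximality and Cramer's rule, $\|g\|\leq1$ for every vector $g$ of a reserved basis, and $\|u_i\|\leq1$ for $i\in\mathcal{L}$. For the same reason, the columns of $\Phi$ have coordinates of absolute value at most $e$ in any reserved basis $\beta$. Hence
\begin{equation}
\{x;\ \|x\|\leq1/(en)\}\subset\sum_{g\in\beta}[-g,g]. \label{span}
\end{equation}
Let $W$ be the span of the left singular vectors of $\Phi$ with singular value less than $n^{-2}$. Let $w=\dim W$, and let $P$ be the orthogonal projection onto $W$. Then
\begin{equation}
|Px|\leq n^{-3/2}\|x\|,\qquad\|x-Px\|\leq n^2|x|. \label{thin}
\end{equation}

\smallskip\noindent\textbf{Step 2: groups of at most $n+1$ clusters.}
Split $\mathcal{L}$ into at most $T$ clusters according to the cells. Let $M_\alpha$ be their sizes and $\bar u_\alpha$ their means. The polytope
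\[
\Big\{(c_\alpha);\ c_\alpha\geq0,\ \sum_\alpha c_\alpha\bar u_\alpha=\frac{u_{\mathcal{L}}}{2T},\ \sum_\alpha c_\alpha=\frac{\#\mathcal{L}}{2T}\Big\}
\]
contains $M/2T$, and its vertices have at most $n+1$ non-zero coordinates. Write $M/2T$ as a convex combination of at most $T$ vertices, and repeat a vertex of weight $\lambda$ exactly $\lfloor2T\lambda\rfloor$ times. This gives at least $T$ vertices, with sum at most $M$ in each coordinate. Keep $T$ of them.

Order each cluster by (S) for the norm $\|\cdot\|$. For each kept vertex $c$, cut from cluster $\alpha$ a new run of $\lfloor c_\alpha\rfloor$ consecutive indices. The sum over this run is within $4n+1$ of $c_\alpha\bar u_\alpha$ in $\|\cdot\|$. We obtain disjoint sets $G_1,\ldots,G_T\subset\mathcal{L}$, each a union of at most $n+1$ runs, with
\begin{equation}
\Big\|u_{G_\sigma}-\frac{u_{\mathcal{L}}}{2T}\Big\|\leq5n^2,\qquad|u_{G_\sigma}|\leq n^{10},\qquad\#G_\sigma\geq\frac N{5T}. \label{groups}
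\end{equation}

\smallskip\noindent\textbf{Step 3: the starting sets of the stages.}
Order the reserved bases by applying (S), for $\|\cdot\|$, to the sums of their non-auxiliary vectors. Cut this sequence into $T$ consecutive groups of $n^7$ bases. Let $\Gamma_\sigma$ be the list of the $n^8$ vectors of the $\sigma$-th group, and let $E_\sigma$ be the set of indices of its non-auxiliary vectors. Renumber the $G_\sigma$ by applying (S) to their sums. If $\bar e$ and $\bar g$ are the means of the $u_{E_\sigma}$ and of the $u_{G_\sigma}$, then
\begin{equation}
\|u_{E_\sigma}-\bar e\|\leq4n^2,\qquad\Big\|\sum_{\sigma'<\sigma}(u_{E_{\sigma'}}+u_{G_{\sigma'}})-(\sigma-1)(\bar e+\bar g)\Big\|\leq12n^3. \label{prefix}
\end{equation}

Let $\Omega$ be the set of all indices that lie in no $E_\sigma$ and no $G_\sigma$. It contains at least half of $\mathcal{L}$, and $u_\Omega=-T(\bar e+\bar g)$. Apply Lemma \ref{copies} to the single set $\Omega$, with the counts $\lfloor(\sigma-1)\#\Omega/T\rfloor$ for $1\leq\sigma\leq T/\kappa$. We get random nested sets $\Omega_\sigma\subset\Omega$ with
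\[
u_{\Omega_\sigma}=-(\sigma-1)(\bar e+\bar g)+\eta_\sigma,\qquad\E\langle\eta_\sigma,\theta\rangle^2\leq23^2\quad\text{for }|\theta|=1.
\]
Call $\sigma\leq T/\kappa$ \emph{good} if $|\eta_\sigma|\leq46\sqrt n$ and $|P\eta_\sigma|\leq46\sqrt w$. By Markov's inequality each $\sigma$ is good with probability at least $1/2$. Fix an outcome with at least $T/8n^3$ good values.

Put $S_\sigma=\Omega_\sigma\cup\bigcup_{\sigma'<\sigma}(E_{\sigma'}\cup G_{\sigma'})$. For good $\sigma$, (\ref{thin}) and (\ref{prefix}) give
\begin{equation}
u_{S_\sigma}+\tfrac12u_{E_\sigma}=\tfrac12\bar e+P\eta_\sigma+f_\sigma,\qquad\|f_\sigma\|\leq n^4. \label{start}
\end{equation}

\smallskip\noindent\textbf{Step 4: a well-conditioned relation in one stage.}
Fix a good $\sigma$. Let $A_0,\ldots,A_h$ be the non-empty runs of $G_\sigma$, with sizes $m_j$ and means $v_j$, where $m_0$ is the largest size. Note that $|v_j|\leq1$ and $\|v_j\|\leq1$. We claim that there are $x_1,\ldots,x_h\in[0,n]$, with support $J$, such that
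\begin{equation}
\Big|m_0v_0+\sum_{j\in J}x_jm_jv_j\Big|\leq2n^{22},\qquad\Big\|\sum_{j\in J}\xi_jm_jv_j\Big\|\geq n^{19}\max_{j\in J}|\xi_j|\quad(\xi\in\R^J). \label{relation}
\end{equation}

Start with all $x_j=1$. The first expression is then at most $n^{10}$, by (\ref{groups}). Suppose that the second inequality fails for some $\xi$. Normalize it so that $\max_j|\xi_j|=1$ and $\sum_j\xi_j\leq0$, and move $x$ in the direction $\xi$ until a coordinate vanishes. The point $x$ stays in the simplex $x_j\geq0$, $\sum_jx_j\leq n$, so it moves by $\lambda\xi$ with $\lambda\leq n$. The first expression grows by at most $n^{21}$. There are at most $n$ such moves, and the claim follows.

In particular, the $v_j$ with $j\in J$ are linearly independent, and $m_j\geq n^{19}$ for $j\in J$. Put
\[
\alpha_j=x_jm_j/m_0,\qquad d=v_0+\sum_{j\in J}\alpha_jv_j,\qquad b_j=\lfloor n^{-10}m_j\rfloor .
\]
Then $\sum_{j=0}^hb_jv_j=n^{-10}u_{G_\sigma}+f'$ with $\|f'\|\leq n+1$. The \emph{times} of this stage are the integers $t$ with $1\leq t\leq n^{-23}m_0$. There are at least $N/(Tn^{25})$ of them, and they satisfy $|td|\leq1$.

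\smallskip\noindent\textbf{Step 5: steering towards a random point.}
Let $z$ be uniform in $\{\|z\|\leq n^5\}$. The same $z$ is used for all stages. By (\ref{span}), the zonotope $\mathcal{Z}=\sum_{g\in\Gamma_\sigma}[-g/2,g/2]$ contains $\{\|x\|\leq2n^5\}$, and hence contains $z-f_\sigma-f'$. Let $V$ be the span of the $v_j$, $j\in J$, and fix a tiling (T) of the image of $\mathcal{Z}$ in $\R^n/V$. For almost every $z$ it gives a representation
\begin{equation}
z-f_\sigma-f'=\sum_{g\in\Gamma_\sigma}(\theta_g-\tfrac12)g+\sum_{j\in J}y_jv_j,\qquad0\leq\theta_g\leq1. \label{aim}
\end{equation}
Over each tile, the $\theta_g$ are constants in $\{0,1\}$, except for $n-\#J$ vectors $g$ that complete $(v_j)_{j\in J}$ to a basis of $\R^n$. From (\ref{aim}) we get $\|\sum_{j\in J}y_jv_j\|\leq n^8$. So $|y_j|\leq n^{-11}m_j$ by (\ref{relation}).

Write $[x]=\lfloor x+\frac12\rfloor$. For each time $t$ define
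\[
c_0(t)=b_0+t,\qquad c_j(t)=b_j+[y_j+t\alpha_j]\ \ (j\in J),\qquad c_j(t)=b_j\ \ \text{otherwise}.
\]
These sequences are non-decreasing. The bounds on $y_j$, $t$ and $m_j$ give $0\leq c_j(t)\leq3n^{-10}m_j\leq m_j/\kappa$.

Consider the Euclidean norm $|x|_*=(\delta^{-2}|x|^2+n|Px|^2)^{1/2}$. By (\ref{thin}), each run has diameter at most $2$ in this norm. Given $z$, Lemma \ref{copies} provides random nested sets $I_t\subset G_\sigma$ with the counts $c_j(t)$, such that $\zeta_t=u_{I_t}-\sum_jc_j(t)v_j$ has $\E|\zeta_t|_*^2\leq22^2n$. Hence, with conditional probability at least $1/2$,
\begin{equation}
|\zeta_t|\leq C\delta\sqrt n,\qquad|P\zeta_t|\leq C. \label{noise}
\end{equation}

Let $F\subseteq E_\sigma$ index the non-auxiliary $g$ with $[\theta_g]=1$, and put $U_{\sigma,t}=S_\sigma\cup F\cup I_t$. The auxiliary vectors in $\Gamma_\sigma$ have total length at most $n^8e^{-n}\leq1$. So $u_F-\frac12u_{E_\sigma}$ is within $1$ of $\sum_g([\theta_g]-\frac12)g$. Combining this with (\ref{start}) and (\ref{aim}), we find
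\begin{equation}
u_{U_{\sigma,t}}=z+\tfrac12\bar e+P\eta_\sigma+\gamma_t+\zeta_t+\varepsilon_t,\qquad|\varepsilon_t|\leq3. \label{position}
\end{equation}
Here $\varepsilon_t$ collects $n^{-10}u_{G_\sigma}$, $td$ and the auxiliary vectors, and
\[
\gamma_t=\sum_{g\in\Gamma_\sigma}([\theta_g]-\theta_g)g+\sum_{j\in J}\big([y_j+t\alpha_j]-y_j-t\alpha_j\big)v_j .
\]
At most $n$ terms of $\gamma_t$ are non-zero. So $\|\gamma_t\|\leq n$, and $|P\gamma_t|\leq1$ by (\ref{thin}).

Fix $t$, and cut the preimage of each tile along the hyperplanes $y_j+t\alpha_j\in\Z$. After the translation in (\ref{aim}), this covers the range of $z$ by non-overlapping parallelepipeds. Their edges have length at most $1$ in both $|\cdot|$ and $\|\cdot\|$. Those contained in the range of $z$ thus fill at least a fraction $(1-n^{-4})^n\geq1/2$ of it. When $z$ is uniform in one of them, the $n$ rounding errors in $\gamma_t$ are independent and uniform in $[-\frac12,\frac12]$.

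Call $(\sigma,t)$ \emph{successful} if $|\gamma_t|\leq R$ and (\ref{noise}) holds. By Lemma \ref{smallball}, this has probability at least $\vol(\B_R)/4n$.

\smallskip\noindent\textbf{Step 6: counting.}
The sets $U_{\sigma,t}$ are non-empty and strictly increasing in the lexicographic order of $(\sigma,t)$. Let $\mathcal{C}$ consist of those with $(\sigma,t)$ successful. For some outcome,
\begin{equation}
\#\mathcal{C}\geq\frac T{8n^3}\cdot\frac N{Tn^{25}}\cdot\frac{\vol(\B_R)}{4n}\geq n^{-30}N\vol(\B_R). \label{count}
\end{equation}

By (\ref{position}), a translate of $X+\B_2$ lies in the product of a ball of radius $R(1+C/\log n)$ in $W^\perp$ and a set $Y\subset W$. The set $Y$ is a union of at most $T$ balls of radius $C$, whose centers $P\eta_\sigma$ have norm at most $46\sqrt w$. Its $w$-dimensional volume is therefore at most $C^w\min\{1,Tw^{-w/2}\}$, read as $1$ if $w=0$. Moreover $\omega_{n-w}R^{n-w}\leq(\log n)^w\vol(\B_R)$. Hence
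\[
\vol(X+\B_2)\leq\vol(\B_R)\,e^{Cn/\log n}\,(C\log n)^w\min\{1,Tw^{-w/2}\}.
\]
If $w\leq n/\sqrt{\log n}$, then $(C\log n)^w=e^{o(n)}$. Otherwise $w^{w/2}\geq e^{n\sqrt{\log n}/3}$, which exceeds $T(C\log n)^n=e^{O(n\log\log n)}$. In both cases $\vol(X+\B_2)\leq e^{o(n)}\vol(\B_R)$. Together with (\ref{count}), this proves the proposition.
\end{proof}

\subsection{Restriction of the analytic continuation}

Let $\Sigma\subset\C^D$ be the image of the real mass shell $\mathcal{M}_{\R}(N,l)$ under $s_{ij}=\bk_i\bk_j$.

\begin{proposition}\label{dense}
Assume $(N,l)\neq(4,1)$, and let $q>1$. Then $\Sigma$ lies in no countable union of affine hyperplanes, and no non-zero Laurent polynomial in the $D$ variables $q^{-s_{ij}}$ vanishes on $\Sigma$.
\end{proposition}

\begin{proof}
Let $N=4$ and $l\geq2$. Take the momenta $(x,y,z)$, $(x,-y,-z)$, $(-x,y,-z)$, $(-x,-y,z)$, padded with zeros, where $x^2=y^2+z^2-2$. Then $s_{12}=2-2y^2-2z^2$ and $s_{23}=2z^2-2$ cover an open subset of $\R^2$, and both claims follow.

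For $N\geq5$ it suffices to treat $l=1$. Put $\bk_i=(z_i-z_i^{-1},z_i+z_i^{-1})/\sqrt2$. Then $s_{ij}=z_i/z_j+z_j/z_i$, and $\bk$ is on shell when $z$ belongs to
\[
Y=\Big\{z\in(\C^\times)^N;\ \sum_iz_i=\sum_iz_i^{-1}=0\Big\}.
\]
Let $A=\sum_{i\leq N-2}z_i$ and $B=\sum_{i\leq N-2}z_i^{-1}$. The open part $Y'$ of $Y$ where $z_{N-1}+z_N\neq0$ is the hypersurface $z_N^2+Az_N+A/B=0$ over the set $AB\neq0$. Since $N-2\geq3$, the function $B$ does not vanish identically on $A=0$. So the discriminant $A(AB-4)/B$ has a simple zero along $A=0$, and is not a square. Thus $Y'$ is irreducible.

At $z_1=\cdots=z_{N-2}=1$ the quadratic has two distinct real roots, different from $-1$. This gives a real point $z^0\in Y'$. Near $z^0$, the real points of $Y'$ are parametrized by $(z_1,\ldots,z_{N-2})$ in a real ball $U$. These points are Zariski dense in $Y'$, and the $s_{ij}$ are analytic algebraic functions on $U$.

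Let $Y''\subset Y'$ be defined by $z_i+z_j\neq0$ for all $i\neq j$. It contains $z^0$ and is invariant under the symmetric group $S_N$. The affine span of its image in $\C^D$ is therefore invariant. This span contains the invariant array $s_{ij}=-2/(N-1)$, and also the image of $z^0$, where $s_{12}=2$. Now the symmetric arrays with zero row sums form an irreducible representation of $S_N$, the one attached to the partition $(N-2,2)$. So the affine span is all of $\C^D$. Consequently no non-constant affine function of $\bs$ is constant on $U$. Its zero set in $U$ has measure zero, which proves the first claim.

Suppose that a non-zero Laurent polynomial vanishes on $\Sigma$. On a generic line segment in $U$ we get a linear relation among exponentials $e^{\varphi_\mu}$ of real algebraic functions whose pairwise differences are non-constant. This is impossible, by the following standard argument. Take a shortest relation with algebraic functions as coefficients, and divide by one term to write it as $1+\sum_\mu g_\mu e^{\psi_\mu}=0$. Its derivative is a shorter relation, so every $g_\mu e^{\psi_\mu}$ is constant. Then $\psi_\mu$ and $e^{\psi_\mu}$ are both algebraic and non-constant, which contradicts the transcendence of the exponential function.
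\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $\K$ be any local field, $N\geq4$ and $l\geq1$. Put $(n,r)=(l,l+1)$ if $\F=\R$, and $(n,r)=(l+1,2l+2)$ if $\F=\C$.

\noindent(1) If $n$ exceeds an absolute constant and $N\leq n^{-3}(n/2\pi e)^{n/2}$, then the integral $A^{(N)}(\bk)$ converges on a non-empty open subset of $\mathcal{M}_{\F}(N,l)$.

\noindent(2) If $A^{(N)}(\bk)$ converges at some point of $\mathcal{M}_{\F}(N,l)$, then
\[
N\leq e^{o(n)}\,2^n\Delta_n\Big(\frac n{2\pi e}\Big)^{n/2}\qquad\text{and}\qquad N\leq(3r^{3/2}+1)(2n+3)^n,
\]
where $o(n)$ depends only on $n$.

\noindent(3) If $n\leq4$, then $A^{(N)}(\bk)$ converges at some point of $\mathcal{M}_{\F}(N,l)$ if and only if $N\leq n+1$.

\noindent(4) Let $\K$ be non-Archimedean. For all $N$ and $l$, the rational continuation (\ref{trees}) is finite and non-zero on a non-empty open subset of $\mathcal{M}_{\R}(N,l)$. If $(N,l)\neq(4,1)$, it is the only rational function of the $q^{-s_{ij}}$ with this restriction to the real mass shell.
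\end{theorem}

\begin{proof}
We use Remark \ref{dictionary} throughout. Part (1) is Proposition \ref{construction}. Part (3) follows from Lemma \ref{small} and the regular simplex.

(2) Take $\tilde u_i$ and $u_i'$ from Lemma \ref{definite}. Let $\mathcal{C}$ be any chain and $X=\{u_I';\ I\in\mathcal{C}\}$. The difference of two members of $\mathcal{C}$ is non-empty and proper, so the points $\tilde u_I$, $I\in\mathcal{C}$, are distinct and $1$-separated. Split $\mathcal{C}$ into at most $3r^{3/2}+1$ parts according to the integer part of $\sum_{i\in I}|\tilde u_i-u_i'|$. On each part $\tilde u_I-u_I'$ varies by less than $1$, so the corresponding points $\tilde u_I$ lie in a translate of $X+\B_1$. By Lemma \ref{packing},
\[
\#\mathcal{C}\leq4(3r^{3/2}+1)\rho_n\vol(X+\B_2).
\]
Choosing $\mathcal{C}$ by Proposition \ref{chain}, applied to $(u_i')$, gives $N\leq e^{o(n)}\rho_n$. This is the first bound. For the second, take the $N$ initial segments of an ordering (S) of $(u_i')$. Then $X\subset\B_n$, and a ball of radius $n+1$ contains at most $(2n+3)^n$ points of a $1$-separated set.

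(4) The rational function (\ref{trees}) is non-zero, since it is positive at real points of convergence. If $(N,l)\neq(4,1)$, apply Proposition \ref{dense} to the product of its numerator and denominator. Uniqueness follows from the same proposition. If $(N,l)=(4,1)$, take $z=(x,-x,1,-1)$ in the parametrization used there. The three values of $a_I$ are $-1$ and $1\pm(x+x^{-1})$, and (\ref{trees}) tends to $-(q+1)/q$ as $x\to+\infty$.
\end{proof}

\begin{corollary}
For real or complex momenta, let $N_{\max}(l)$ be the largest $N$, and $l_{\min}(N)$ the least $l$, for which $A^{(N)}(\bk)$ converges somewhere on the mass shell. Then
\[
(1-o(1))\frac l{2\pi e}\leq N_{\max}(l)^{2/l}\leq(1.744+o(1))\frac l{2\pi e},\qquad l_{\min}(N)\sim\frac{2\log N}{\log\log N}.
\]
\end{corollary}

\begin{proof}
The first statement follows from (1), (2) and the bound $\Delta_n\leq2^{-0.599n+o(n)}$ of \cite{KL}. For the second, apply (2) with $l=l_{\min}(N)$ and (1) with $l-1$. This gives $\log N=\frac l2\log l+O(l)$.
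\end{proof}

\begin{remark}
(i) For $l=25$, the dimension used in \cite{BGZ}, the second bound in (2) shows that $A^{(N)}(\bk)=+\infty$ on the whole real mass shell as soon as $N\geq10^{46}$. By (4), the regularized amplitude is nevertheless defined for these $N$.

\noindent(ii) For $\K=\R$ or $\C$, the poles of the continuation of $Z^{(N)}$ lie on countably many affine hyperplanes \cite{BVZ}. So Proposition \ref{dense} also gives real on-shell momenta outside the Archimedean polar locus whenever $(N,l)\neq(4,1)$.

\noindent(iii) One has $\Delta_{l+1}\leq e^{o(l)}\Delta_l$, as one sees by projecting the centers in a slab of width $l^{-1/2}$ of a $1$-separated set. Hence the first bound in (2) also holds with $n=l$ for complex momenta.
\end{remark}

\end{document}
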